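\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oup}{\Omega_{\mathrm{up}}}
\newcommand{\Omid}{\Omega_{\mathrm{mid}}}
\newcommand{\Odown}{\Omega_{\mathrm{down}}}

\begin{document}

\title[Sharp Dirichlet inequalities on triangles]
{A Short Proof of Two Sharp Dirichlet Eigenvalue Inequalities on Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Laugesen--Siudeja inequality and of Parini's
Cheeger-type inequality for the first Dirichlet eigenvalue of a triangle,
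with their equality cases. Endo, Liu and Mariano treated both by validated
finite element computations. Our proof uses no discretization, second shape
derivatives or asymptotic expansions. We extend the eigenfunction oddly to a
flat torus, where the boundary condition says that the Fourier coefficients
sum to zero along lattice lines, and we combine this with the first-order
condition at a minimal counterexample. The remaining arithmetic is displayed
in the text and can be checked with a pocket calculator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a planar triangle $\triangle$ of area $A$ and perimeter $L$, denote by
$\lambda_1(\triangle)$ the least eigenvalue of
\[
-\Delta u=\lambda u\quad\text{in }\triangle,\qquad
u=0\quad\text{on }\partial\triangle .
\]
Two lower bounds are classical. P\'olya and Szeg\H{o} \cite{PS} proved
$\lambda_1\ge4\pi^2/(\sqrt3A)$, which is exact for the equilateral triangle.
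Makai \cite{Makai} proved $\lambda_1\ge\pi^2L^2/(16A^2)$, which is
asymptotically exact for thin triangles. After the experiments of Antunes and
Freitas \cite{AF}, a bound containing both was conjectured by Siudeja
\cite{S07} and by Laugesen and Siudeja \cite[Conjecture~6.7]{LS17}. Indrei
\cite{Indrei} proved a version without the sharp constant. A related
conjecture of Parini \cite{Parini} says that the equilateral triangle
minimizes $\lambda_1/h^2$ among triangles, where $h=(L+\sqrt{4\pi A})/(2A)$ is
the Cheeger constant. Together, the two statements form the main theorem of
Endo, Liu and Mariano \cite{ELM}.

\begin{theorem}\label{thm:main}
The functionals
\[
J_1(\triangle):=\lambda_1A-\frac{\pi^2}{16}\frac{L^2}{A}-\frac{7\sqrt3\,\pi^2}{12},
\qquad
J_2(\triangle):=\lambda_1A-\frac{4\pi^2}{\bigl(3+\sqrt{\pi\sqrt3}\bigr)^2}
\,\frac{\bigl(L+\sqrt{4\pi A}\bigr)^2}{4A}
\]
vanish on equilateral triangles and are strictly positive on all other
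triangles.
\end{theorem}

The argument in \cite{ELM} is the only earlier one that we know of. (The
Laugesen--Siudeja conjecture studied in \cite{Ji} is a different one, about
the moment of inertia.) It estimates second shape derivatives on about two
thousand parameter cells, using finite elements and eigenspace error bounds.
It then encloses eigenvalues on a further family of cells, and handles thin
triangles with Airy functions.

\medskip

In this paper we replace all of this by two lemmas on Fourier series, a
first-order condition and classical symmetrization. Put
\[
\mu(\triangle):=\frac{\lambda_1A^2}{\pi^2},\qquad
I:=\frac{L^2}{12\sqrt3A}\ge1,\qquad
G(\triangle):=\frac{4A}{\sqrt3}
\Bigl(1+\frac9{16}(I-1)+10^{-4}\min\{I-1,10\}\Bigr).
\]
Without the last term in $G$, the inequality $\mu\ge G$ is exactly $J_1\ge0$.
That small term lets us treat $J_2$ at the same time, so that
Theorem~\ref{thm:main} follows from a single estimate.

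\begin{theorem}\label{thm:G}
If $\triangle$ is not equilateral, then $\mu(\triangle)>G(\triangle)$.
\end{theorem}

Here is the plan of the proof. As in \cite{ELM}, let $\triangle^p$ have
vertices $(0,0)$, $(1,0)$ and $p=(x,y)$. Each triangle is similar to some
$\triangle^p$ with $p$ in
\[
\Omega:=\{(x,y):x^2+y^2\le1,\ x\ge\tfrac12,\ y>0\},
\]
and $p_0:=(\frac12,\frac{\sqrt3}2)$ gives the equilateral triangle. For
$p=(x,y)$ and $q=(x',y')$ we write
\[
\rho(p,q):=\frac{|p-q|^2}{2yy'} .
\]
We borrow from \cite{ELM} the division into three regions, but choose
different regions. With $y_1:=1/\sqrt{12}$, let
\begin{align*}
\Oup&:=\{p\in\Omega:\rho(p,p_0)\le0.144\},\\
\Odown&:=\{p\in\Omega:y\le y_1\}\cup\{p\in\Omega:x\ge0.8,\ y\le x/\sqrt3\},\\
\Omid&:=\Omega\setminus(\Oup\cup\Odown).
\end{align*}
At a minimizer of $(\mu-G)/A$, stationarity determines the Rayleigh quotient
of the unknown eigenfunction after it is transplanted to any other triangle.
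This is used in the first two regions.

\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \textbf{The region $\Oup$.} The quotient on the equilateral triangle
would be too small to satisfy the Fourier inequality of Lemma~\ref{lem:hex}.
\item \textbf{The region $\Omid$.} The quotient on a nearby test triangle would
be smaller than the first eigenvalue of that triangle. Five eigenvalue bounds
suffice for the whole region.
\item \textbf{The region $\Odown$.} We prove $\mu>G$ directly, by comparison
with an isosceles triangle or a sector.
\end{enumerate}

Several of the ideas are old. Affine transplantation and the resulting
concavity go back to P\'olya and Schiffer \cite{PSch}, and transplanting an
unknown eigenfunction to obtain lower bounds is a method of Laugesen and
Siudeja \cite{LS11}. Retaining finitely many boundary constraints is
Weinstein's method of intermediate problems \cite{WS}, and
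Lemma~\ref{lem:hex} is a relative of Temple's inequality \cite{Temple}.
Lemma~\ref{lem:thin} uses the vector field method of Hooker--Protter \cite{HP}
and Hersch \cite{Hersch}. The published results on which we rely are stated in
Section~\ref{sec:classical}.

\begin{remark}
No result of \cite{ELM} is used below. We also note that, in the notation of
that paper, transplanting the first eigenfunction gives
$\ddot\lambda_1\le(\ddot P\nabla u_1,\nabla u_1)$. The nonnegative series in
\cite[Lemma~3.2]{ELM}, which is dropped there to obtain a lower bound,
therefore appears to carry the wrong sign in the version that we cite. Our
proof is independent of this point.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the classical facts and sets up the Fourier
series. Section~\ref{sec:theory} proves three eigenvalue estimates, and
Section~\ref{sec:proof} deduces both theorems.

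\section{Preliminaries}\label{sec:prelim}

The side lengths of a triangle are $\ell_1,\ell_2,\ell_3$. For $\triangle^p$ we
take $\ell_1=1$, $\ell_2=|p|$ and $\ell_3=|p-(1,0)|$. We abbreviate
$\mu(p)=\mu(\triangle^p)$, and likewise for $G$, $L$ and $A$. For fixed $y$,
the perimeter increases with $x\ge\frac12$. Finally,
$\mu_*(y):=\mu(\frac12,y)$.

\subsection{Classical facts}\label{sec:classical}

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The equilateral triangle of side $1$ has $\lambda_1=16\pi^2/3$
and $\lambda_2=\frac73\lambda_1$. The latter number is also the first
eigenvalue of either half cut off by an altitude. The right isosceles triangle
with legs $1$ has $\lambda_1=5\pi^2$. See \cite{McCartin,LS17}. Thus
$\mu(p_0)=1$, $\mu(\frac34,\frac{\sqrt3}4)=\frac7{12}$ and
$\mu_*(\frac12)=\frac58$.
\item\label{F2} Steiner symmetrization does not increase $\lambda_1$
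\cite{PS}. Thus $\mu(x,y)\ge\mu_*(y)$.
\item\label{F3} If the smallest angle of $\triangle$ is $\pi/\nu$, then
$\lambda_1(\triangle)$ is at least the first eigenvalue of the circular sector
with this angle and the same area \cite[Theorem~1.4 of the arXiv version]{S10}.
Thus $\mu/A\ge j_\nu^2/(2\pi\nu)$, where $j_\nu$ is the first positive zero of
the Bessel function of order $\nu$.
\item\label{F4} For $\nu>0$, the function $j_\nu$ is concave \cite{Elbert} and
$j_\nu>\nu+1.855\,\nu^{1/3}$ \cite{QW}. Also $j_6>9.936$ and $j_8>12.225$
\cite[Table~9.5]{AS}.
\end{enumerate}

\subsection{Fourier series on a triangle}

Let $s$ and $t$ be the barycentric coordinates that vanish on sides $2$ and
$3$. They identify every triangle with $T=\{s,t>0,\ s+t<1\}$, so that one
function $u\in H^1_0(T)$ is a trial function on all triangles. Since $T$ and
$(1,1)-T$ tile the unit square, a real $u$ extends to an odd $\Z^2$-periodic
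function in $H^1_{\rm loc}(\R^2)$. Write
\[
u=\sum_{(m,n)\in\Z^2}c_{m,n}\sin2\pi(ms+nt),\qquad c_{-k}=-c_k\in\R,
\]
and normalize by $\sum c_k^2=1$. The gradients of $s+t$, $s$ and $t$ on
$\triangle$ have lengths $\ell_1/(2A)$, $\ell_2/(2A)$ and $\ell_3/(2A)$. By
Parseval's identity, $A^2/\pi^2$ times the Rayleigh quotient of $u$ on
$\triangle$ is
\begin{equation}\label{eq:R}
R_u(\triangle)=\sum_{k\in\Z^2}N_\triangle(k)c_k^2,\qquad
N_\triangle(m,n):=m^2\ell_2^2+n^2\ell_3^2+mn(\ell_1^2-\ell_2^2-\ell_3^2).
\end{equation}
This is linear in $(\ell_1^2,\ell_2^2,\ell_3^2)$, and $\mu=\min_uR_u$. In
particular, $\mu$ is continuous and $\mu_*$ is a concave function of $y^2$.

The extension vanishes on the lines $t=0$, $s=0$ and $s+t=1$. Hence
\begin{equation}\label{eq:lines}
\sum_nc_{j,n}=\sum_mc_{m,j}=\sum_{m-n=j}c_{m,n}=0\qquad(j\in\Z).
\end{equation}
Indeed, this is clear for $u\in C_c^\infty(T)$. By Cauchy--Schwarz, each sum
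converges absolutely and is continuous in the $H^1$ norm, so
\eqref{eq:lines} holds on $H^1_0(T)$.

\section{Main Theory}\label{sec:theory}

\subsection{Comparison with the equilateral triangle}

If $\triangle^p$ is rescaled to have area $\sqrt3/4$, and $\rho=\rho(p,p_0)$,
then direct substitution and Heron's formula give
\begin{equation}\label{eq:heron}
\frac13\sum_i\ell_i^2=1+\rho,\qquad
\sum_i(\ell_i^2-1-\rho)^2=\frac13\sum_{i<j}(\ell_i^2-\ell_j^2)^2
=\frac32\rho(\rho+2).
\end{equation}

\begin{lemma}\label{lem:hex}
Let $\triangle$ be this rescaled triangle and $u$ its first eigenfunction. Put
$e:=R_u(\triangle^{p_0})-1$ and $\eta:=1+\rho-\mu(\triangle)$. Then
\[
(4-3e)\,\eta^2\le e\,\rho(\rho+2).
\]
\end{lemma}

\begin{proof}
The form $N_0(m,n)=m^2-mn+n^2$ of $\triangle^{p_0}$ equals $1$ precisely on the
hexagon $X=\{\pm k_1,\pm k_2,\pm k_3\}$, where $k_1=(-1,-1)$, $k_2=(1,0)$ and
$k_3=(0,1)$. Since $c_0=0$, the sum $e=\sum(N_0-1)c_k^2$ has nonnegative terms.
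Put $\xi_i=c_{k_i}$, $\bar\xi=\frac13\sum\xi_i$ and
$V=\sum(\xi_i-\bar\xi)^2$, with indices taken modulo $3$.

We first show that $V\le e/4$. By \eqref{eq:lines}, the coefficients sum to
zero on each line $\Gamma_i=\{k_{i+1}+jk_i:j\in\Z\}$, and on this line
$N_0-1=j(j-1)$. Let
\[
z_i=\xi_{i+1}-\xi_{i+2},\qquad
g=\sum_iz_i\bigl(\mathbf 1_{\Gamma_i}-\mathbf 1_{-\Gamma_i}\bigr).
\]
Then $\sum z_i=0$, $|z|^2=3V$ and $\sum g_kc_k=0$. The points of $X$, which
correspond to $j=0,1$, contribute $2|z|^2$ to the last sum. Outside $X$, the
six lines $\pm\Gamma_i$ meet only at the six points
$\pm(\Gamma_i\cap\Gamma_{i+1})$, which correspond to $j=-1,2$. At these points
$|g|=|z_i+z_{i+1}|=|z_{i+2}|$ and $N_0-1=2$. Therefore
\[
\sum_{k\notin X\cup\{0\}}\frac{g_k^2}{N_0(k)-1}
=2|z|^2\Bigl(\frac12+2\sum_{j\ge3}\frac1{j(j-1)}\Bigr)=3|z|^2 .
\]
Cauchy--Schwarz gives $4|z|^4\le3|z|^2e$, and so $V\le e/4$.

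The first eigenfunction $v$ of $\triangle^{p_0}$ has coefficients
$\pm1/\sqrt6$ at $\pm k_i$ and no others; it is a multiple of
$\sin\pi s\,\sin\pi t\,\sin\pi(s+t)$. The component of $u$ along $v$ is
$\sqrt6\,\bar\xi$. By \ref{F1}, $e\ge\frac43(1-6\bar\xi^2)$, that is,
$24\bar\xi^2\ge4-3e$.

Finally, test the eigenvalue equation of $u$ on $\triangle$ against $v$. This
gives $\sum(\ell_i^2-\mu(\triangle))\xi_i=0$, or
\[
3\eta\bar\xi=-\sum_i(\ell_i^2-1-\rho)(\xi_i-\bar\xi).
\]
By \eqref{eq:heron}, $9\eta^2\bar\xi^2\le\frac32\rho(\rho+2)V$. The bounds for
$\bar\xi^2$ and $V$ finish the proof.
\end{proof}

\subsection{Lower bounds for isosceles triangles}

\begin{lemma}\label{lem:iso}
For each pair $(\chi,\mu_0)$ in Table~\ref{tab:iso}, the isosceles triangle with
legs $1$ and apex angle $\arccos\chi$ satisfies $\mu\ge\mu_0$. Equivalently,
\[
\mu_*\bigl(\tfrac1{\sqrt{28}}\bigr)\ge\frac{1.335}{3.5},\qquad
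\mu_*(y_1)\ge\frac{1.36}{3},\qquad
\mu_*\bigl(\sqrt{0.15}\bigr)\ge0.528,\qquad
\mu\bigl(\tfrac56,\tfrac{\sqrt{11}}6\bigr)\ge0.705 .
\]
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{rrrrr}
\toprule
$\chi$&$\mu_0$&$W_{11}$&$W_{12}$&$W_{22}$\\
\midrule
$-3/4$&$1.335$&$0.521$&$-1.354$&$3.284$\\
$-1/2$&$1.360$&$0.082$&$-0.432$&$2.170$\\
$-1/4$&$1.320$&$-0.029$&$-0.159$&$1.917$\\
$5/6$&$0.705$&$0.091$&$0.909$&$5.840$\\
\bottomrule
\end{tabular}
\medskip
\caption{The matrix \eqref{eq:W}. Each entry is within $0.001$ of its exact value.}
\label{tab:iso}
\end{table}

\begin{proof}
Take $\ell_2=\ell_3=1$ and put
\[
E(m,n):=N_\triangle(m,n)-\mu_0
=\tfrac{1-\chi}2(m+n)^2+\tfrac{1+\chi}2(m-n)^2-\mu_0,\qquad
B(f,f'):=\sum_kE(k)f_kf'_k .
\]
We must show that $B(c,c)\ge0$ for the coefficients $c$ of the first
eigenfunction. This function is symmetric, so
\begin{equation}\label{eq:sym}
c_{m,n}=c_{n,m}=-c_{-m,-n}.
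\end{equation}
A sequence satisfying \eqref{eq:sym} vanishes where $m+n=0$. Group the other
lattice points into classes according to $(|m+n|,|m-n|)$. On each class, such a
sequence is determined by one of its values. The classes $(1,1)$ and $(2,0)$
have $N_\triangle=1$ and $N_\triangle=2-2\chi$, and on all others
$N_\triangle\ge\min\{4,\,5-4|\chi|,\,8-8\chi\}>\mu_0$. So in each of the four
cases $E$ is negative on exactly one class $O$ and positive on the rest.

Given $z_1,z_2\in\R$, set $z_{-j}=-z_j$, with $z_j=0$ for $|j|\ne1,2$. The
sequence $f_{m,n}=(z_m+z_n)/E(m,n)$ satisfies \eqref{eq:sym}, and $B(f,c)=0$ by
\eqref{eq:lines}. Expanding the square gives
$B(f,f)=4\sum_{j,l=1}^2W_{jl}z_jz_l$, where
\begin{equation}\label{eq:W}
W_{jl}=\delta_{jl}S_j+\frac1{E(j,l)}-\frac1{E(j,-l)},\qquad
S_j=\sum_{n\in\Z}\frac1{E(j,n)}
=\frac{\pi}{\sigma_j}\,\frac{\sin2\pi\sigma_j}{\cos2\pi\sigma_j-\cos2\pi j\chi}.
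\end{equation}
Here $\sigma_j^2=\mu_0-j^2(1-\chi^2)$, so that $E(j,n)=(n-j\chi)^2-\sigma_j^2$;
the number $\sigma_2$ is imaginary. The formula for $S_j$ follows from the
partial fraction expansion of the cotangent.

Table~\ref{tab:iso} shows that $W_{11}W_{22}<W_{12}^2$. Hence we can choose $z$
with $B(f,f)<0$. Then $f$ does not vanish on $O$, so $c-\tau f$ vanishes on $O$
for some $\tau\in\R$. Consequently
\[
0\le B(c-\tau f,c-\tau f)=B(c,c)+\tau^2B(f,f)\le B(c,c).
\]
In the first three cases, scaling the base to length $1$ divides $\mu$ by
$2-2\chi$ and gives the stated bounds for $\mu_*$.
\end{proof}

\begin{lemma}\label{lem:thin}
If $0<y\le\pi/24$, then $\mu_*(y)\ge\frac14+2.1\,y/\pi$.
\end{lemma}

\begin{proof}
Double the triangle so that its vertices are $(\pm1,0)$ and $(0,2y)$ in
coordinates $(X,Y)$. Put $r=|X|$, $\kappa=\pi/(2y)\ge12$ and
$f(X)=4.2\,\kappa X/(1+2r)$. Vertical sections have length $2y(1-r)$. The
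one-dimensional Dirichlet inequality on these sections, together with
$\int(u_X+fu)^2\ge0$, gives
\[
\int|\nabla u|^2\ge\int Uu^2,\qquad U:=\frac{\kappa^2}{(1-r)^2}+f'-f^2 .
\]
Since $16.8\le1.4\kappa$,
\begin{align*}
U-\kappa^2-4.2\kappa
&=\kappa r\Bigl(\frac{\kappa(2-r)}{(1-r)^2}
-\frac{17.64\,\kappa r+16.8(1+r)}{(1+2r)^2}\Bigr)\\
&\ge\kappa^2r\,\frac{(1-r)(0.6-8.64r+32.04r^2)+9r^3}{(1-r)^2(1+2r)^2}.
\end{align*}
The quadratic factor has negative discriminant, so $U\ge\kappa^2+4.2\kappa$.
Hence $\mu_*(y)\ge y^2(\kappa^2+4.2\kappa)/\pi^2$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:G}. With
$\theta_*=3/(3+\sqrt{\pi\sqrt3})=0.56256\ldots$, we have
$J_k=\frac{\pi^2}A\bigl(\mu-\frac{4A}{\sqrt3}\phi_k\bigr)$, where
\[
\phi_1=1+\tfrac9{16}(I-1),\qquad
\phi_2=(\theta_*\sqrt I+1-\theta_*)^2
=1+\theta_*(I-1)-\theta_*(1-\theta_*)(\sqrt I-1)^2 .
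\]
Thus $\phi_2-\phi_1\le10^{-4}(I-1)-0.24(\sqrt I-1)^2$, which is negative for
$I\ge11$. It follows that $J_k\ge\pi^2(\mu-G)/A$ for $k=1,2$. By \ref{F1}, both
functionals vanish on equilateral triangles. So it suffices to prove
Theorem~\ref{thm:G}.

The definition of $G$ gives
\begin{align}
G&=\frac\theta9L^2+(1-\theta)\frac{4A}{\sqrt3}
&&\text{if }I\le11,\text{ where }\theta:=0.5626,\label{eq:Gnear}\\
G&\le\frac{L^2}{16}+1.013\,A&&\text{for every triangle.}\label{eq:Gfar}
\end{align}
Step~3 below, which is independent of Steps~1 and~2, shows that $\mu>G$ on
$\Odown$. The function $(\mu-G)/A$ is continuous and invariant under
similarities, it vanishes at $p_0$, and $\Omega\cap\{y\ge y_1\}$ is compact.
Hence, if Theorem~\ref{thm:G} fails, this function attains a nonpositive
minimum over all triangles at some $p\in\Omega\setminus\Odown$ with
$p\ne p_0$. We call such a point a \emph{minimal counterexample}. Steps~1
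and~2 show that none exists.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:touch}
Let $p$ be a minimal counterexample and $u$ the first eigenfunction of
$\triangle^p$. Let $\ell_i,L$ refer to $\triangle^p$, and $\ell_i',L',A'$ to
$\triangle^q$, where $q\in\Omega$. Then
\begin{equation}\label{eq:touch}
R_u(\triangle^q)\le\frac\theta9L\sum_i\frac{\ell_i'^2}{\ell_i}
+(1-\theta)\frac{4A'}{\sqrt3}\bigl(1+\rho(p,q)\bigr).
\end{equation}
If $q=(x',y')$ with $y'\ge y_1$, then moreover
\begin{equation}\label{eq:disc}
\mu(q)\le G(q)+\rho(p,q)H(q),\qquad
H(q):=\frac\theta{18}L'^2+(1-\theta)\frac{4A'}{\sqrt3}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega\cap\{y\ge y_1\}$ we have $I\le3$, so \eqref{eq:Gnear} applies near
this set. Let $-\tau\le0$ be the minimum of $(\mu-G)/A$. Then
$R_u\ge\mu\ge G-\tau A$ on all triangles, with equality at $\triangle^p$. The
squared side lengths range over an open cone in $\R^3$, and $R_u$ is linear in
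them. So $R_u$ equals the differential of $G-\tau A$ at $\triangle^p$.
Evaluated on $(\ell_i'^2)$, the differential of $L^2$ is
$L\sum\ell_i'^2/\ell_i$. By Heron's formula, that of $A$ is
\[
\sum_i\frac{\ell_{i+1}^2+\ell_{i+2}^2-\ell_i^2}{16A}\,\ell_i'^2
=\frac{(x-x')^2+y^2+y'^2}{4y}=A'\bigl(1+\rho(p,q)\bigr).
\]
Dropping the term with $\tau$ gives \eqref{eq:touch}.

The linear map that fixes $(1,0)$ and sends $p$ to $q$ has singular values
$a\le b$ with $(a^2+b^2)/(2ab)=1+\rho(p,q)$. Each ratio $r_i=\ell_i'/\ell_i$
lies in $[a,b]$, so $r_i+ab/r_i\le a+b$. Summing with weights $\ell_i'$ and
applying the AM--GM inequality gives Kantorovich's inequality
\[
L\sum_i\frac{\ell_i'^2}{\ell_i}
=\Bigl(\sum_i\frac{\ell_i'}{r_i}\Bigr)\Bigl(\sum_i\ell_i'r_i\Bigr)
\le\frac{(a+b)^2}{4ab}L'^2=\Bigl(1+\frac{\rho(p,q)}2\Bigr)L'^2 .
\]
Since $\mu(q)\le R_u(\triangle^q)$, we obtain \eqref{eq:disc}.
\end{proof}

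\subsection{Step 1: Case of \texorpdfstring{$\Oup$}{the upper region}}

Suppose that $p\in\Oup$ is a minimal counterexample, so that
$0<\rho:=\rho(p,p_0)\le0.144$. Rescale the triangle to area $\sqrt3/4$, and let
$e,\eta$ be as in Lemma~\ref{lem:hex}. For each of the three pairs $i<j$ put
$d=(\ell_i-\ell_j)^2$ and $P=\ell_i\ell_j$. Summing over the pairs, set
\[
D:=\sum d=9(1+\rho)-L^2,\qquad D':=\sum\frac dP=L\sum_i\frac1{\ell_i}-9 .
\]
From \eqref{eq:touch} with $q=p_0$, and from $\mu\le G$, we get
\begin{equation}\label{eq:eeta}
e\le\frac\theta9D'+(1-\theta)\rho,\qquad
\eta\ge\frac\theta9D+(1-\theta)\rho>0 .
\end{equation}

We claim that
\begin{equation}\label{eq:DD}
D\le2.8\rho,\qquad D'\le2D-2.239\rho .
\end{equation}
Note that $\frac{\sqrt3}2=2A\le P\le\frac32(1+\rho)<\sqrt3$. Also
$\sum d^2=D^2/2$, because the cyclic differences of the sides sum to zero.
Since $(\ell_i^2-\ell_j^2)^2=4dP+d^2$, identity \eqref{eq:heron} becomes
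\begin{equation}\label{eq:dP}
\sum dP=\tfrac98\rho(\rho+2)-\tfrac18D^2 .
\end{equation}
As $P\ge\sqrt3/2$, this proves the first part of \eqref{eq:DD}. Next,
$P+3-3/P$ is positive, and
\[
(P+3-3/P)^2-(4P^2-3)=3(P-1)^2(3-P^2)/P^2\ge0 .
\]
The angle $\alpha$ between the two sides of a pair satisfies
$2P\sin\alpha=\sqrt3$. So the law of cosines yields
\[
3(1+\rho)=2d+4P-2P\cos\alpha\ge2d+4P-\sqrt{4P^2-3}\ge2d+3(P+1/P-1).
\]
Thus $P+1/P\le2+\rho-\frac23d$. Multiply by $d$, sum, and subtract
\eqref{eq:dP}. The result is
\[
D'\le2D-\tfrac94\rho+\bigl(\rho D-\tfrac5{24}D^2-\tfrac98\rho^2\bigr)
\le2D-\tfrac94\rho+\tfrac3{40}\rho^2 ,
\]
which completes the proof of \eqref{eq:DD}.

Put $\beta=0.577$. By \eqref{eq:eeta} and \eqref{eq:DD},
$e\le0.65\rho<0.094$ and $e\le2\eta-\beta\rho$. The second bound gives
$\beta\rho e\le\beta\rho(2\eta-\beta\rho)\le\eta^2$. Lemma~\ref{lem:hex} now
implies $\beta(4-3e)\le2+\rho\le2.144$. This is impossible, since
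$\beta(4-3e)>0.577\cdot3.718>2.145$.

\subsection{Step 2: Case of \texorpdfstring{$\Omid$}{the middle region}}

The function $\rho(\cdot,q)$ is convex, so its maximum on a convex polygon is
attained at a vertex. Consider the broken line through
\[
v_0=(0.5,\,0.547),\quad v_1=(0.685,\,0.547),\quad
v_2=(0.72,\,0.563),\quad v_3=(0.8,\,0.62).
\]
At these four points $\rho(\cdot,p_0)<0.144$, and $\rho(p,p_0)$ decreases in $y$
for $y\le\sqrt3/2$. So the part of $\Omega\cap\{x\le0.8\}$ on or above the
broken line lies in $\Oup$. A point of $\Omid$ with $x\ge0.8$ has
$y>x/\sqrt3$, and hence lies in $[0.8,0.87]\times[0.46,0.6]$. Therefore $\Omid$
is covered by
\begin{gather*}
K_1=[0.5,0.8]\times[y_1,0.345],\qquad
K_2=[0.5,0.7]\times[0.345,0.46],\\
K_3=[0.5,0.685]\times[0.46,0.547],\\
K_4=\operatorname{conv}\{(0.7,0.345),\,(0.8,0.345),\,(0.8,0.46),\,v_2,\,v_1,\,(0.685,0.46)\},\\
K_5=\operatorname{conv}\{(0.8,0.46),\,(0.87,0.46),\,(0.87,0.62),\,v_3,\,v_2\}.
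\end{gather*}
Table~\ref{tab:mid} assigns a test point $q_i$ to each $K_i$. The lower bounds
for $\mu(q_i)$ come from Lemma~\ref{lem:iso}, \ref{F1} and \ref{F2}. The number
$\rho_i$ bounds $\rho(\cdot,q_i)$ at the two right-hand vertices of $K_i$ for
$i\le3$, and at all vertices for $i=4,5$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$i$&$q_i$&$\mu(q_i)\ge$&$G(q_i)\le$&$H(q_i)\le$&$\rho_i$\\
\midrule
1&$(0.78,\ y_1)$&$0.4533$&$0.4469$&$0.297$&$0.0180$\\
2&$(0.68,\ \sqrt{0.15})$&$0.5280$&$0.5220$&$0.359$&$0.0160$\\
3&$(0.64,\ 0.5)$&$0.6250$&$0.6212$&$0.437$&$0.0080$\\
4&$(3/4,\ \sqrt3/4)$&$0.5833$&$0.5687$&$0.394$&$0.0366$\\
5&$(5/6,\ \sqrt{11}/6)$&$0.7050$&$0.6945$&$0.487$&$0.0210$\\
\bottomrule
\end{tabular}
\medskip
\caption{The five test triangles.}\label{tab:mid}
\end{table}

In every row, the listed bounds give $\mu(q_i)>G(q_i)+\rho_iH(q_i)$. By
\eqref{eq:disc}, no minimal counterexample lies in $K_4$ or $K_5$.

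If $p=(x,y)\in K_i$ with $i\le3$, write $q_i=(x',y')$ and use
$q=(\min\{x,x'\},y')$ instead. The listed bound for $\mu$ is a bound for
$\mu_*(y')$, so it holds at $q$ by \ref{F2}. The values of $G$ and $H$ at $q$
are no larger than at $q_i$. Also $\rho(p,q)\le\rho(\tilde p,q_i)\le\rho_i$,
where $\tilde p$ is the point at height $y$ on the right edge of $K_i$. So
\eqref{eq:disc} fails again, and $\Omid$ contains no minimal counterexample.

\subsection{Step 3: Case of \texorpdfstring{$\Odown$}{the lower region}}

We divide $\Odown$ along the curve $x=x_*(y):=\max\{0.8,\ 1-y/(5y_1)\}$.

\begin{lemma}\label{lem:left}
If $p\in\Omega$, $y\le y_1$ and $x\le x_*(y)$, then $\mu(p)>G(p)$.
\end{lemma}

\begin{proof}
At the point $(x_*,y)$ we have $1-x_*=\sqrt{0.48}\,y$,
$\ell_3=\sqrt{1.48}\,y$ and $\ell_2\le x_*+y^2/1.6$. Hence
$L(p)\le2+0.524y+0.625y^2$, and \eqref{eq:Gfar} gives
\begin{equation}\label{eq:quad}
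G(p)\le\tfrac14+0.6375\,y+0.19\,y^2 .
\end{equation}
By \ref{F2}, it suffices to show that $\mu_*(y)$ exceeds the right-hand side.
For $y\le\pi/24$ this follows from Lemma~\ref{lem:thin}, because
$2.1/\pi>0.668>0.6375+0.19y$. That lemma also gives $\mu_*(\pi/24)\ge0.3375$.
By Lemma~\ref{lem:iso} and concavity in $y^2$,
\[
\mu_*(y)\ge
\begin{cases}
0.297+2.36\,y^2,&\pi/24\le y\le1/\sqrt{28},\\
0.3275+1.51\,y^2,&1/\sqrt{28}\le y\le y_1,
\end{cases}
\]
since each inequality holds at both endpoints. Both polynomials exceed the one
in \eqref{eq:quad} for all $y$, because $4\cdot0.047\cdot2.17$ and
$4\cdot0.0775\cdot1.32$ are larger than $0.6375^2$.
\end{proof}

\begin{lemma}\label{lem:right}
If $p\in\Odown$ and $x\ge x_*(y)$, then $\mu(p)>G(p)$.
\end{lemma}

\begin{proof}
The smallest angle $\gamma=\pi/\nu$ is at the origin. Here $\nu\ge6$ and
$y\le\frac12$. As the inradius is $y/L$, we have
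\[
\frac{L^2}{4A}=\cot\frac\gamma2+Z,\qquad Z:=\frac{\ell_3L}{y}.
\]
We claim that $Z\le2.68$. On $\Omega$ we have $\ell_3^2\le2(1-x)$,
$\partial_xL\le1$ and $L\ge2$. Thus
$\partial_x\log Z=-(1-x)/\ell_3^2+\partial_xL/L\le0$, and we may take
$x=x_*(y)$. For $y\le y_1$, the ratio $\ell_3/y$ is then constant and $L$
increases with $y$, so $Z\le Z(0.8,y_1)$. For $y_1\le y\le\frac12$, the function
$\log Z(0.8,y)$ is convex in $\log y$, because $\log\ell_3$ and $\log L$ are.
The claim follows from $Z(0.8,y_1)<2.679$ and $Z(0.8,\frac12)<2.674$.

Using $\cot\frac\gamma2\le\frac2\gamma-\frac\gamma6$ and \eqref{eq:Gfar}, we find
\[
2\pi\nu\,\frac GA\le\nu^2-\frac{\pi^2}{12}+2\pi(0.67+1.013)\nu
<\nu^2+10.58\,\nu-0.82=:Q(\nu).
\]
By \ref{F3}, it remains to check that $j_\nu^2\ge Q(\nu)$. For $\nu\ge27$,
\ref{F4} gives $j_\nu>\nu+5.56$, which suffices. Concavity and the bounds at
$\nu=6,8,27$ give
\[
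j_\nu\ge1.144\,\nu+3.07\quad(6\le\nu\le8),\qquad
j_\nu\ge1.07\,\nu+3.66\quad(8\le\nu\le27).
\]
The squares of these linear functions differ from $Q(\nu)$ by
\[
0.308736\,\nu^2-3.55584\,\nu+10.2449
\qquad\text{and}\qquad
0.1449\,\nu^2-2.7476\,\nu+14.2156 .
\]
Both have negative discriminant and are therefore positive.
\end{proof}

Lemmas~\ref{lem:left} and~\ref{lem:right} give $\mu>G$ on all of $\Odown$.
Together with Steps~1 and~2, this proves Theorem~\ref{thm:G}, and hence
Theorem~\ref{thm:main}.\qed

\end{document}
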